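\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\rto}{\dashrightarrow}

\begin{document}
\title{Holomorphic Poisson manifolds and cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 53D17, 14E05, 14M22}

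\section{Introduction}
A Poisson surface which is ruled over a curve of genus at least two is birationally the cotangent bundle of that curve. This is part of the classification of Bartocci--Macr\`\i\ \cite{BM} and Ingalls \cite{Ing} (see also \cite{Pym}). In higher dimensions Hitchin \cite{Hit} points to the scarcity of compact Poisson manifolds, and gives the compactified cotangent bundle $\PP(T^*\oplus\OO)$ as a general example. The aim of this paper is to show that this example is unavoidable. In every dimension and rank, the part of a projective Poisson manifold which is not rationally connected is governed by cotangent bundles, apart from a symplectic piece and an abelian variety.

The general statement is Theorem \ref{main}. It is simplest when $M$ has finite fundamental group and its Poisson structure is generically symplectic and vanishes somewhere. If $R$ is the rational quotient of $M$, then $M$ is birational to $Y\times_R T^*R$ with the symplectic form
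$$\sum dp_i\wedge dq_i+\beta,$$
where $Y\rightarrow R$ has rationally connected fibres and $\beta$ is a closed rational $2$-form on $Y$, nondegenerate on these fibres. In particular $\dim R\le \frac12\dim M$. When equality holds we obtain a complete birational classification, by pairs $(R,\beta)$ with $\beta$ taken modulo exact forms. This classifies all such fourfolds which are not rationally connected. The invariant $\beta$ also detects which of Hitchin's deformations of $\PP(T^*R\oplus\OO)$, in directions pulled back from $R$, change its birational type. No conjecture of minimal model theory is used.

We then look for cotangent directions when there is no fibration to start from. Theorem \ref{HN} shows that on any normal projective Poisson variety, however singular, the negative part of the Harder--Narasimhan filtration of the symplectic foliation produces a birational affine bundle with Hamiltonian translations. It follows that a projective symplectic variety which is not ruled has semistable tangent sheaf.

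The closest earlier results, apart from those on surfaces, are Druel's work on threefolds \cite{Dr} and the splitting theorem of Druel, Pereira, Pym and Touzet \cite{DPPT1}, which concerns compact leaves. Several of the ideas we use come from elsewhere. Proposition \ref{sympl} adapts an argument of Loray, Pereira and Touzet \cite{LPT}. The \'etale cover in Proposition \ref{etale} is found as in Hwang, Kebekus and Peternell \cite{HKP}. Polishchuk \cite{Pol} studied the commuting vector fields on the fibres in the case of $\PP_1$-bundles. Theorem \ref{HN} combines the action-angle picture of Dazord and Delzant \cite{DD} with the algebraization method of \cite{BMQ} and \cite{Bost}.

The rationally connected case is not classified here. In particular we do not settle Bondal's conjecture on the degeneracy loci of Fano manifolds, for which see \cite{DPPT2}.

\section{Poisson geometry}
\subsection{Basics}
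All varieties are irreducible, and defined over $\C$ unless another field is named. We regard a Poisson structure $\sigma$ as a map $T^*\rightarrow T$ with $\sigma(df)g=\{f,g\}$, so that $[\sigma(df),\sigma(dg)]=\sigma(d\{f,g\})$. Its {\it rank} is the rank at a general point. If this equals the dimension, we say that $\sigma$ is {\it generically symplectic} and define a closed rational $2$-form $\varphi$ by $i_{\sigma(a)}\varphi=a$.

We allow Poisson structures with poles on auxiliary varieties, and then call them {\it rational}. Two Poisson varieties are {\it birational} if their function fields are isomorphic as Poisson algebras.

\subsection{Translations}
We call rational vector fields $X_1,\dots,X_h$ on $M$ {\it translations} if there is a birational map $M\rto Y\times\C^h$ which takes $X_i$ to $\partial/\partial p_i$, where the $p_i$ are coordinates on $\C^h$.

Suppose the translations are Hamiltonian, $X_i=\sigma(dq_i)$, for rational functions $q_i$ on $Y$. Then they preserve $\sigma$, and so
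\begin{equation}
\sigma=\sigma_Y+\sum v_i\wedge\frac{\partial}{\partial p_i}+\sum c_{ij}\frac{\partial}{\partial p_i}\wedge\frac{\partial}{\partial p_j}
\label{normal}
\end{equation}
where $\sigma_Y$, $v_i$, $c_{ij}$ are a rational Poisson structure, rational vector fields and rational functions on $Y$. In the generically symplectic case we can say more.

\begin{prp}\label{form}
Let $\sigma$ be generically symplectic. Let $M\rto B$ be dominant, and let $q_1,\dots,q_b$ be a transcendence basis of $\C(B)$. Suppose that the $q_i$ Poisson commute and that the $\sigma(dq_i)$ are translations. Then $M$ is birational to $Y\times_BT^*B$ with
$$\varphi=\sum dp_i\wedge dq_i+\beta,$$
where $\beta$ is a closed rational $2$-form on $Y$ which is generically nondegenerate on the fibres of $Y\rto B$.
\end{prp}
\begin{prf}
The translations annihilate $\C(B)$, so the map to $B$ factors through $Y$. We identify $p\in\C^b$ with the covector $\sum p_idq_i$. The form $\beta=\varphi-\sum dp_i\wedge dq_i$ is closed, and its interior product with each $\partial/\partial p_i$ is zero, so it is pulled back from $Y$. If $\dim M=2n$ then $\varphi^n$ is a constant multiple of $\prod(dp_i\wedge dq_i)\wedge\beta^{n-b}$, which gives the nondegeneracy.
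\end{prf}

\subsection{Twisted cotangent bundles}\label{twist}
The case $Y=B$ always has a smooth projective model. Let $B$ be a projective manifold and $\beta$ a closed rational $2$-form on it. Choose an effective divisor $\Delta$ containing the polar divisor of $\beta$, with local equation $s$. Then $P_i=sp_i$ are fibre coordinates on the vector bundle $T^*B(\Delta)$, and the brackets of $\sum dp_i\wedge dq_i+\beta$ are
$$\{q_i,q_j\}=0,\qquad \{q_i,P_j\}=s\delta_{ij},\qquad \{P_i,P_j\}=P_i\frac{\partial s}{\partial q_j}-P_j\frac{\partial s}{\partial q_i}\pm s^2\beta_{ij}.$$
Each term of the Poisson tensor is therefore a holomorphic function on $B$ times the exterior product of some $\partial/\partial P_j$ with $\partial/\partial q_i$, $\partial/\partial P_i$ or the Euler vector field. These vector fields all extend to the projective completion of the fibres, and $\partial/\partial P_j$ vanishes at infinity. We obtain a holomorphic Poisson structure on
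$$M(B,\beta)=\PP(T^*B(\Delta)\oplus\OO)$$
which vanishes along the divisor at infinity. For $\beta=0$ and $\Delta=0$ this is the example in \cite{Hit}.

\section{The rational quotient}
\subsection{Background}\label{back}
In this section $(M,\sigma)$ is a projective Poisson manifold of dimension $m$, and $f:M\rto R$ is its rational quotient (the maximal rationally connected fibration), with $R$ smooth and projective of dimension $r$. We need the following known facts.

\vskip .15cm
\noindent (a) Over a dense open subset of $R$ the map $f$ is a smooth proper morphism with rationally connected fibres. Every holomorphic form on $M$ is pulled back from $R$. The manifold $R$ is not uniruled \cite{Kol}, \cite{GHS}.

\vskip .15cm
\noindent (b) The canonical bundle $K_R$ is pseudoeffective \cite{BDPP}. So is the determinant of any torsion-free quotient of a tensor power of $T^*R$ (Theorem 1.2 in \cite{CP}).

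\vskip .15cm
\noindent (c) There is an abelian variety $A$, of dimension at most $h^{1,0}(R)$, which acts faithfully and regularly on a smooth projective model of $R$, and which has countable index in the group of birational automorphisms of $R$. This is Hanamura's theorem on non-uniruled varieties \cite{Han}: $A$ is the identity component of that group.

\vskip .15cm
\noindent (d) Let $C\subset M$ be a general complete intersection curve of very ample divisors. A holomorphic map from a connected neighbourhood of $C$ to a projective variety is the restriction of a rational map on $M$. Indeed, $C$ is the inverse image of a line under a finite map to $\PP_m$, so every formal rational function along $C$ is rational (Theorems 2.7 and 3.3 in \cite{HM}).

\vskip .15cm
Let $M^\circ$ be the domain of definition of $f$. Its complement has codimension at least two, so it contains $C$. Only finitely many prime divisors of $M$ have an image of codimension greater than one. After blowing up $R$ we may therefore assume that every prime divisor of $M$ dominates either $R$ or a divisor in $R$.

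We call a prime divisor $D\subset R$ {\it visible} if it is dominated by a divisor of $M$. If $D$ is visible then $f^*D\cdot C>0$. If it is not, then it does not meet $f(M^\circ)$.

The bracket of two functions pulled back from $R$ is holomorphic near a general fibre, and hence constant on that fibre. So $\sigma$ induces a rational Poisson structure $\sigma_R$ on $R$. Since $f^*\sigma_R=\Lambda^2df(\sigma)$ is holomorphic on $M^\circ$, the tensor $\sigma_R$ has no pole along a visible divisor. We denote its rank by $2j$.

\subsection{The symplectic part}
\begin{prp}\label{sympl}
There is a holomorphic $2j$-form $\psi$ on $M$ with $\sigma^j(\psi)=1$. In particular, if $\sigma$ has a zero then $\sigma_R=0$.
\end{prp}
\begin{prf}
We may assume $j>0$. Let $L$ be the line bundle on $M$ which extends $f^*K_R$. By (b) it is pseudoeffective, so it has a singular metric $e^{-u}$ with $u$ plurisubharmonic. The derivative of $f$ defines a section $\Omega$ of $\Lambda^rT^*\otimes L^*$. Put $\eta=i_{\sigma^j}\Omega$. This is a section of $\Lambda^{r-2j}T^*\otimes L^*$, and it is nonzero because $\sigma_R^j\ne0$.

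Demailly shows, in the proof of the main theorem of \cite{Dem}, that any holomorphic form $\eta$ on a compact K\"ahler manifold with values in the dual of a pseudoeffective line bundle satisfies $\partial(e^u\eta)=0$ as a current. It follows that
$$\Psi=e^u\,\Omega\wedge\bar\eta$$
is a globally defined $\bar\partial$-closed current of type $(r,r-2j)$, with bounded coefficients.

Let $\omega$ be a K\"ahler form and consider the $\bar\partial$-closed $(0,2j)$-form $\vartheta=i_{\sigma^j}\omega^{2j}$. We use two pointwise identities. First, for $N\ge 2j$ the form $i_{\sigma^j}\omega^N$ is a nonzero multiple of $\vartheta\wedge\omega^{N-2j}$. Second, $i_{\sigma^j}\mu\wedge\nu=\pm\mu\wedge i_{\sigma^j}\nu$ whenever the holomorphic degrees of $\mu$ and $\nu$ add up to $m+2j$. Taking $N=m-r+2j$, they show that $\int\Psi\wedge\vartheta\wedge\omega^{m-r}$ is a nonzero multiple of
$$\int i_{\sigma^j}\Psi\wedge\omega^N=\int e^u\,\eta\wedge\bar\eta\wedge\omega^N\ne0.$$
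Thus $\vartheta$ has a nonzero class in $H^{2j}(M,\OO)$.

The conjugate $\psi$ of its harmonic representative is a holomorphic $2j$-form with $\int\psi\wedge\vartheta\wedge\omega^{m-2j}\ne0$. By the same identities this integral is a multiple of $\int\sigma^j(\psi)\,\omega^m$. The holomorphic function $\sigma^j(\psi)$ is therefore a nonzero constant, and we rescale $\psi$.
\end{prf}

Write $k=\C(R)$, and let $\NN$ be the $k$-vector space of rational $1$-forms $a$ on $R$ with $\sigma_R(a)=0$. These are the forms which vanish on the symplectic leaves of $R$. By (a), $\psi$ is pulled back from a form $\psi_R$, and we define
$$\Pi(a)=\pm\, i_{\,i_a\sigma_R^j}\psi_R$$
with $\Pi=0$ if $j=0$. On a general leaf, $\psi_R$ restricts to the volume form dual to $\sigma_R^j$. So, with the appropriate sign, $\Pi(a)$ and $a$ have the same restriction to the leaves. Also $\Pi(a)=0$ for $a\in\NN$. Hence $1-\Pi$ is a projection onto $\NN$, and it has no pole along a visible divisor.

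\subsection{Weights}\label{wts}
For $a\in\NN$ the vector field $X_a=\sigma(f^*a)$ annihilates $k$. It is therefore a regular vector field on the generic fibre $F$ of $f$, which is a smooth projective variety over $k$.

These vector fields commute. To see this, work near a general point of $R$, where $a=\sum a_idq_i$ for local Casimir functions $q_i$ of $\sigma_R$. The vector fields $\sigma(dq_i)$ commute with one another and annihilate the coefficients $a_i$.

Embed $F$ by a complete very ample linear system $V$. Since $H^1(F,\OO)=0$, every vector field lifts to the line bundle, and so is induced by a unique trace-free endomorphism of $V$. The commutator of two of these is a trace-free scalar. We thus have a $k$-linear map from $\NN$ to commuting endomorphisms of $V$.

Over $\bar k$, let $\lambda_1,\lambda_2,\dots:\NN\rightarrow\bar k$ be the simultaneous eigenvalues, with eigenvectors $s_1,s_2,\dots$. Let $\Lambda$ be the group generated by the differences $\lambda_i-\lambda_l$. We call its elements {\it weights}. Using products of the ratios $s_i/s_l$, we find for every weight $\lambda$ a nonzero $w\in\bar k(F)$ such that
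\begin{equation}
X_aw=\lambda(a)w\qquad (a\in\NN).
\label{eigen}
\end{equation}
If all weights vanish on $a$, then the endomorphism which induces $X_a$ is nilpotent.

We extend each weight to all $1$-forms by $\lambda(a)=\lambda(a-\Pi a)$, so that it becomes a vector field on $R$ with coefficients in $\bar k$. These coefficients generate a finite Galois extension $k'$ of $k$.

\begin{lemma}\label{poles}
At any place of $k'$ lying over a visible divisor, a nonzero weight has neither a pole nor a zero.
\end{lemma}
\begin{prf}
Let $E\subset M$ dominate $D\subset R$, and let $a\in\NN$ be regular at the generic point of $D$. Then $X_a$ is regular at the generic point of $E$. It annihilates a local equation of $D$, which is a unit times a positive power of a local equation of $E$. So $X_a$ is tangent to $E$.

Choose a finite Galois extension $k''\supset k'$ of $k$ over which the function $w$ in (\ref{eigen}) is defined. Let $M''$ be the normalization of $M$ in $k''(F)$. At the generic point of any divisor $E''$ over $E$, a vector field tangent to $E$ lifts to a regular vector field tangent to $E''$. Hence $\lambda(a)=X_aw/w$ has no pole along $E''$.

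The Galois group acts on $M''$ and permutes transitively the places of $k''$ over $D$, so each of these places is induced by some $E''$. Since $\Pi$ is regular along $D$, this proves that $\lambda$ has no pole.

Now suppose that $\lambda\ne0$ vanishes at a place over a visible divisor $D$. The product of its $d=[k':k]$ conjugates is a nonzero rational section of ${\rm Sym}^dTR$. It has no pole along any visible divisor, and it vanishes along $D$. The saturated line subsheaf $N$ which it generates therefore has $f^*N\cdot C>0$. But $N^*$ is, outside codimension two, a quotient of a tensor power of $T^*R$. By (b) it is pseudoeffective, so $f^*N\cdot C\le0$. This is a contradiction.
\end{prf}

\begin{prp}\label{etale}
The normalization $M'$ of $M$ in $k'(F)$ is a finite \'etale cover of $M$. Its rational quotient has function field $k'$, and its weights are defined over $k'$.
\end{prp}
\begin{prf}
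Let $\tau$ lie in the inertia group of a place over a visible divisor. It acts trivially on the residue field. So for any weight $\lambda$, the weight $\tau\lambda-\lambda$ vanishes at that place, and by Lemma \ref{poles} it is zero. Thus $\tau=1$, and $k'/k$ is unramified along all visible divisors.

It follows that $M'\rightarrow M$ is unramified along every divisor which does not dominate $R$. It is also unramified along those which do, since there it is an extension of constants. By purity of the branch locus it is \'etale.

The fibres of $M'$ over a model of $k'$ are those of $f$, and this model is not uniruled since it dominates $R$. So it is the rational quotient of $M'$. The space $\NN$ is replaced by $\NN\otimes_k k'$, with the same eigenvalues.
\end{prf}

\subsection{Vector fields on the quotient}
After this cover the weights are rational vector fields on $R$. They may still have poles along divisors which are not visible, but this turns out not to matter.

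\begin{prp}\label{abel}
A rational vector field $v$ on $R$ with no pole along a visible divisor belongs to the Lie algebra of $A$.
\end{prp}
\begin{prf}
We may assume $v\ne0$. The vector field is holomorphic near the compact set $f(C)$. So for small $t\in\C$ the map $\exp(tv)\circ f$ is defined and holomorphic on a fixed connected neighbourhood of $C$. By (d) it is a rational map $M\rto R$.

This map is locally constant along the fibres of $f$ on an open set, and hence constant on a general fibre. It therefore has the form $g_t\circ f$, where $g_t$ is a rational self-map of $R$ which agrees with $\exp(tv)$ on an open set. Then $g_sg_t=g_{s+t}$ for small $s,t$, and so the $g_t$ are birational.

By (c), uncountably many $g_t$ lie in the same coset of $A$. Taking differences, we find nonzero $t_n\rightarrow0$ with $g_{t_n}\in A$. These elements converge to the identity on an open subset of $R$, and so also in the compact group $A$.

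Write $g_{t_n}=\exp x_n$ with $x_n\rightarrow0$ in the Lie algebra. Passing to a subsequence, $x_n/\Vert x_n\Vert$ tends to some $x\ne0$. In local coordinates
$$\Vert x_n\Vert\,(x(y)+o(1))=g_{t_n}(y)-y=t_n(v(y)+o(1))$$
for all $y$ in an open set. It follows that $v$ is a constant multiple of $x$.
\end{prf}

\subsection{The structure theorem}
\begin{thm}\label{main}
Let $(M,\sigma)$ be a projective Poisson manifold. After replacing $M$ by a suitable finite \'etale cover, let $f:M\rto R$ be the rational quotient, $2j$ the rank of the induced Poisson structure on $R$, and $A$ the identity component of the group of birational automorphisms of $R$. Then

\noindent (i) there is a holomorphic $2j$-form $\psi$ on $M$ with $\sigma^j(\psi)=1$;

\noindent (ii) if $a_1,\dots,a_h$ are rational $1$-forms on $R$ which vanish on its symplectic leaves and on the orbits of $A$, and the vector fields $\sigma(f^*a_i)$ are generically independent, then these vector fields are translations.

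If every finite \'etale cover of $M$ has $b_1=0$, then $A=0$ and no cover is needed.
\end{thm}
\begin{prf}
Take the cover of Proposition \ref{etale}, and choose a model of its rational quotient as in Section \ref{back}. Part (i) is Proposition \ref{sympl}.

The weights are now rational vector fields on $R$. By Lemma \ref{poles} and Proposition \ref{abel} they lie in the Lie algebra of $A$. They therefore vanish on each $a_i$, and the vector fields $X_{a_i}$ on $F$ are induced by commuting nilpotent endomorphisms of $V$.

Exponentiating gives an action of the vector group ${\bf G}_a^h$ on $F$, defined over $k$. Its generic stabilizer is finite because the $X_{a_i}$ are independent, and so it is trivial. By Rosenlicht's theorems on quotients and on cross-sections for solvable groups (Theorems 2 and 10 in \cite{Ros}), $F$ is equivariantly birational to the product of ${\bf G}_a^h$ and the quotient. This is (ii).

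If the cover has $b_1=0$ then $A=0$ by (c), so all the weights vanish. In that case $k'=k$ and the cover is trivial.
\end{prf}

When $\sigma$ has a zero we have $j=0$, and the theorem applies to the differentials of all functions on the quotient $B=R/A$. Choosing among them a maximal set with independent Hamiltonian vector fields puts $\sigma$ in the form (\ref{normal}), whatever its rank.

\begin{ex}
The cover cannot be avoided in general. Let $S$ be a K3 surface with an Enriques involution, and $E$ an elliptic curve. Give $E\times\PP_1$ the Poisson structure $\partial/\partial x\wedge z\,\partial/\partial z$, which is preserved by $(x,z)\mapsto(-x,z^{-1})$. Put
$$M=\bigl(E\times\PP_1\times\PP(T^*S\oplus\OO)\bigr)/\Z_2.$$
Then $\sigma$ has zeros, and $R=(E\times S)/\Z_2$ has $b_1=0$, so $A=0$. But the Hamiltonian flow of $x$ is multiplicative, with two-valued weight $\pm\partial/\partial x$. On the double cover this weight becomes a translation of $E$.
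\end{ex}

\section{Generically symplectic manifolds}
\subsection{The normal form}
\begin{thm}\label{gs}
Let $M$ be a projective manifold of dimension $2n$ with a generically symplectic Poisson structure which has a zero. After a finite \'etale cover, put $B=R/A$. Then $M$ is birational to $Y\times_BT^*B$ with
$$\varphi=\sum dp_i\wedge dq_i+\beta.$$
Here $Y\rto R$ has rationally connected fibres, and $\beta$ is a closed rational $2$-form on $Y$ which is generically nondegenerate on the fibres over $B$. Moreover $\dim R\le n$.

If every finite \'etale cover of $M$ has $b_1=0$, then this holds for $M$ itself, with $B=R$.
\end{thm}
\begin{prf}
By Proposition \ref{sympl} the functions on $R$ Poisson commute. So $f^*T^*R$ is isotropic and $\dim R\le n$. The Hamiltonian vector fields of a transcendence basis of $\C(B)$ are independent, and by Theorem \ref{main} they are translations. Now apply Proposition \ref{form}. The translations annihilate $\C(R)$, so $f$ factors through $Y$. The fibres of $Y\rto R$ are rationally connected, being dominated by those of $f$.
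\end{prf}

The Pfaffian $\sigma^n$ vanishes on an anticanonical divisor $D$. The pair $(M,D)$ is {\it log canonical} if $\varphi^n$ has at worst simple poles on every smooth birational model, a property which passes to \'etale covers.

\begin{cor}
If in addition $(M,D)$ is log canonical, then a finite \'etale cover of $M$ has rational quotient birational to an abelian variety.
\end{cor}
\begin{prf}
Suppose $b=\dim B>0$. On $Y\times\PP_b$ the form $\varphi^n$ has a pole of order $b+1$ along the hyperplane at infinity, which is impossible. So $B$ is a point and $A$ has a dense orbit in $R$.
\end{prf}

\subsection{Rational quotients of maximal dimension}
\begin{thm}\label{class}
Consider generically symplectic projective Poisson manifolds $M$ of dimension $2n$ which have a zero, whose finite \'etale covers all have $b_1=0$, and whose rational quotient $R$ has dimension $n$.

\noindent (i) Each is birational to $M(R,\beta)$ for some closed rational $2$-form $\beta$ on $R$.

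\noindent (ii) $M(R,\beta)$ and $M(R',\beta')$ are birational if and only if there is a birational map $g:R\rto R'$ such that $g^*\beta'-\beta=d\gamma$ for a rational $1$-form $\gamma$.

\noindent (iii) Every non-uniruled projective $n$-fold $R$ whose finite \'etale covers have $b_1=0$ occurs, with every $\beta$.
\end{thm}
\begin{prf}
In Theorem \ref{gs} the fibres of $Y\rto R$ are now points, which gives (i). Part (iii) is the construction of Section \ref{twist}.

For (ii), a birational map induces a birational map $g$ of rational quotients, which we use to identify $R$ with $R'$. If the map is Poisson, then it preserves the functions $q_i$ and hence their Hamiltonian vector fields $\partial/\partial p_i$. It is therefore a translation $p\mapsto p+\gamma$ by a rational $1$-form on $R$. Such a translation adds $d\gamma$ to $\sum dp_i\wedge dq_i$, and this proves both implications.
\end{prf}

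\begin{cor}
A generically symplectic projective Poisson fourfold which has a zero and finite fundamental group is either rationally connected, or birational to $M(S,\beta)$ for a non-uniruled surface $S$. In the second case its birational type is classified by Theorem \ref{class}.
\end{cor}
\begin{prf}
We have $\dim R\le2$. Also $R$ is not a curve, since a non-rational curve has holomorphic $1$-forms.
\end{prf}

\subsection{Deformations and Hilbert schemes}
In \cite{Hit} a closed $(1,1)$-form $\omega$ gives a family of Poisson manifolds with Kodaira--Spencer class $\sigma(\omega)$. Take $M=\PP(T^*R\oplus\OO)$ with $R$ as in Theorem \ref{class}, and let $\omega$ be pulled back from $R$. Then $\sigma(\omega)$ is the class $[\omega]\in H^1(R,T^*)$, acting by translations on the fibres.

The deformation $M_t$ is the projective completion of the affine bundle with class $t[\omega]$. This is obtained by regluing $T^*R$ with closed $1$-forms, and its symplectic form has cohomology class a fixed nonzero multiple of $t[\omega]$. Restricting to a rational section, we see that the invariant $\beta_t$ represents this class on a Zariski open subset of $R$.

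A class in $H^2(R,\C)$ vanishes on some nonempty Zariski open set exactly when it is a combination of divisor classes. So by Theorem \ref{class}, for $t\ne0$ the Poisson manifold $M_t$ is birational to $M_0$ if and only if $[\omega]$ lies in the complex span of the divisor classes. For a projective K3 surface of Picard number less than $20$, for instance, a general deformation of this kind changes the birational type of the Poisson structure, although all the $M_t$ are birational as varieties.

\begin{ex}
Let $\Sigma$ be a curve of genus $g\ge2$ and $S=\PP(K_\Sigma\oplus\OO)$. The Hilbert scheme $S^{[n]}$, with its induced Poisson structure, is birational to the cotangent bundle of the symmetric product $\Sigma^{(n)}$. For $n<g$ this symmetric product is of general type and it is the variety $B$ of Theorem \ref{gs}. For $n\ge g$ the rational quotient is the Jacobian and $B$ is a point. So there can be more cotangent directions than the rational quotient detects.
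\end{ex}

\section{Unstable Poisson structures}
\subsection{Maps defined near an ample zero section}
In Section \ref{wts} the Hamiltonian flows were algebraic because they acted on the compact fibres of a fibration. Without a fibration we use positivity instead.

\begin{lemma}\label{ample}
Let $W$ be an ample vector bundle on a smooth projective curve. A holomorphic map from a connected neighbourhood of the zero section in $W$ to a projective variety is the restriction of a rational map on $W$.
\end{lemma}
\begin{prf}
Let $\mathcal K$ be the field of germs, along the zero section, of quotients of holomorphic sections of line bundles. By GAGA it embeds in the field of formal rational functions along the zero section of $\PP(W\oplus\OO)$. The normal bundle is ample, so by Hartshorne's theorem (Theorem 6.7 in \cite{Har}) the latter field is a finite extension of $\C(W)$.

Choose a basis $g_1,\dots,g_d$ of $\mathcal K$ over $\C(W)$, defined on a fibrewise star-shaped neighbourhood $U$ of the zero section. If $g\in\mathcal K$ and $t>0$, then the germ $w\mapsto g(tw)$ also lies in $\mathcal K$. It is therefore a combination of the $g_i$ with rational coefficients, and so it extends meromorphically to $U$. This means that $g$ extends to $tU$ for every $t$, and hence to all of $W$.

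A single-valued meromorphic function on $W$ which is algebraic over $\C(W)$ is rational. So $\mathcal K=\C(W)$, and we apply this to the coordinates of the map.
\end{prf}

\subsection{The Harder--Narasimhan filtration}
Now let $M$ be a normal projective variety with a holomorphic Poisson structure $\sigma$ on its smooth locus. Let $\FF\subset T$ be the saturation of the image of $\sigma$, which is the symplectic foliation. Fix an ample class. Let $\GG\subset\FF$ be the part of the Harder--Narasimhan filtration with non-negative slopes, and let $h$ be the rank of $\FF/\GG$.

\begin{thm}\label{HN}
The sheaf $\GG$ is a foliation. There is a birational map $M\rto Y\times\C^h$ under which $\GG$ is pulled back from $Y$, and there are rational $1$-forms $a_1,\dots,a_h$ on $Y$ which annihilate $\GG$ and satisfy $\sigma(a_i)=\partial/\partial p_i$. The variety $Y$ inherits a rational Poisson structure of rank ${\rm rk}\,\sigma-2h$.
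\end{thm}
\begin{prf}
Assume $h>0$. Let $C$ be a general complete intersection curve of large degree. It lies in the smooth locus, and $\GG\subset\FF\subset T$ are subbundles near it. By the restriction theorem \cite{Fl}, $\GG|_C$ is nef and $W=(\FF/\GG)^*$ is ample on $C$. Such curves cover a dense open set.

The Lie bracket gives a linear map $\Lambda^2\GG\rightarrow W^*$. This vanishes on $C$, so $\GG$ is a foliation. Since $\sigma$ is a section of $\Lambda^2\FF$, it gives a linear map $\Lambda^2W\rightarrow\OO$, and this too vanishes on $C$. Hence local first integrals of $\GG$ Poisson commute. Their Hamiltonian vector fields commute, are tangent to $\GG$, and span a foliation $\HH$ of rank $h$.

Next we define an exponential map. For $x\in C$ and $a\in W_x$, choose a first integral $q$ of $\GG$ near $x$ with $dq|_\FF=a$ at $x$. For small $a$, let $e(x,a)$ be the image of $x$ under the time-one flow of $\sigma(dq)$.

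To see that this is well defined, take first integrals $q_1,\dots,q_h,c_1,c_2,\dots$ of $\GG$ near $x$ which are coordinates on its local leaf space, where the $c_l$ are first integrals of $\FF$. Then
$$\sigma(dq)=\sum\frac{\partial q}{\partial q_i}\,\sigma(dq_i).$$
The flow stays in the leaf of $\GG$ through $x$, and on this leaf the coefficients are constants determined by $a$. So $e$ is a holomorphic map on a neighbourhood of the zero section of $W|_C$, and by Lemma \ref{ample} it is rational.

For general $x$, the map $e_x=e(x,\cdot)$ parametrizes the leaf of $\HH$ through $x$ near $a=0$. The leaves are therefore algebraic, and their closures are the general fibres of a rational map $M\rto Y$ with irreducible general fibre. Since $\HH\subset\GG$, the foliation $\GG$ is pulled back from $Y$.

Choose rational $1$-forms $a_1,\dots,a_h$ on $Y$ which annihilate $\GG$ and give a basis of $W$ at a general point. The vector fields $X_i=\sigma(a_i)$ are rational. Locally they are combinations of the $\sigma(dq_l)$ with coefficients constant along $\HH$. So they commute, and on a general fibre $P$ the dominant rational map $e_x:\C^h\rto P$ takes the coordinate vector fields to the $X_i$.

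We claim that $e_x$ is birational. Suppose that $e_x(a)=e_x(b)$ is a general point of $P$. By uniqueness of flows, $e_x(a+c)=e_x(b+c)$ for all small $c$, and hence identically. So $e_x$ is invariant under translation by $a-b$. It is generically finite and $\C^h$ has no torsion, so $a=b$, as claimed.

A very general fibre thus has rational coordinates $p_i$ with $X_ip_l=\delta_{il}$, and these are unique up to additive constants. The same is then true of the geometric generic fibre. Averaging over a finite Galois extension of $\C(Y)$ changes the $p_i$ only by constants, and gives such coordinates over $\C(Y)$. This is the required birational map.

Finally, the functions on $Y$ are those annihilated by the local Poisson vector fields $\sigma(dq_i)$, so they are closed under the bracket. Their Hamiltonian vector fields span the symplectic orthogonal of $\HH$ in $\FF$, which is $\GG$. The induced rank is therefore that of $\GG/\HH$, namely ${\rm rk}\,\sigma-2h$.
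\end{prf}

\begin{cor}
Suppose that $M$ is not birational to a product $Y\times\PP_1$. Then, for every polarization, every torsion-free quotient of $\FF$ has non-negative degree. If moreover the rank of $\sigma$ drops only in codimension at least two, then $\FF$ is semistable. In particular, a normal projective variety which is not ruled and has a symplectic form on its smooth locus has semistable tangent sheaf.
\end{cor}
\begin{prf}
By Theorem \ref{HN} we have $h=0$. Under the second hypothesis the top nonzero power of $\sigma$ trivializes $\det\FF$ in codimension one, so $\FF$ has degree zero.
\end{prf}

\begin{rmk}
For canonical singularities, semistability of the tangent sheaf when the canonical class is trivial is due to Guenancia \cite{Gue}. The corollary makes no assumption on the singularities and allows $M$ to be uniruled.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BM} C. Bartocci and E. Macr\`\i, {\it Classification of Poisson surfaces}, Commun. Contemp. Math. {\bf 7} (2005), 89--95.
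\bibitem{BMQ} F. Bogomolov and M. McQuillan, {\it Rational curves on foliated varieties}, in ``Foliation theory in algebraic geometry'', Springer (2016), 21--51.
\bibitem{Bost} J.-B. Bost, {\it Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES {\bf 93} (2001), 161--221.
\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, {\it The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201--248.
\bibitem{CP} F. Campana and M. P\u aun, {\it Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES {\bf 129} (2019), 1--49.
\bibitem{DD} P. Dazord and T. Delzant, {\it Le probl\`eme g\'en\'eral des variables actions-angles}, J. Differential Geom. {\bf 26} (1987), 223--251.
\bibitem{Dem} J.-P. Demailly, {\it On the Frobenius integrability of certain holomorphic $p$-forms}, in ``Complex geometry (G\"ottingen, 2000)'', Springer (2002), 93--98.
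\bibitem{Dr} S. Druel, {\it Structures de Poisson sur les vari\'et\'es alg\'ebriques de dimension 3}, Bull. Soc. Math. France {\bf 127} (1999), 229--253.
\bibitem{DPPT1} S. Druel, J. V. Pereira, B. Pym and F. Touzet, {\it A global Weinstein splitting theorem for holomorphic Poisson manifolds}, Geom. Topol. {\bf 26} (2022), 2831--2853.
\bibitem{DPPT2} S. Druel, J. V. Pereira, B. Pym and F. Touzet, {\it Bondal's conjecture in dimension five}, arXiv:2606.03424.
\bibitem{Fl} H. Flenner, {\it Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. {\bf 59} (1984), 635--650.
\bibitem{GHS} T. Graber, J. Harris and J. Starr, {\it Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf 16} (2003), 57--67.
\bibitem{Gue} H. Guenancia, {\it Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. {\bf 3} (2016), 508--542.
\bibitem{Han} M. Hanamura, {\it Structure of birational automorphism groups, I: non-uniruled varieties}, Invent. Math. {\bf 93} (1988), 383--403.
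\bibitem{Har} R. Hartshorne, {\it Cohomological dimension of algebraic varieties}, Ann. of Math. {\bf 88} (1968), 403--450.
\bibitem{HM} H. Hironaka and H. Matsumura, {\it Formal functions and formal embeddings}, J. Math. Soc. Japan {\bf 20} (1968), 52--82.
\bibitem{Hit} N. Hitchin, {\it Deformations of holomorphic Poisson manifolds}, Mosc. Math. J. {\bf 12} (2012), 567--591.
\bibitem{HKP} J.-M. Hwang, S. Kebekus and T. Peternell, {\it Holomorphic maps onto varieties of non-negative Kodaira dimension}, J. Algebraic Geom. {\bf 15} (2006), 551--561.
\bibitem{Ing} C. Ingalls, {\it Quantizable orders over surfaces}, J. Algebra {\bf 207} (1998), 616--656.
\bibitem{Kol} J. Koll\'ar, ``Rational curves on algebraic varieties'', Springer (1996).
\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, {\it Singular foliations with trivial canonical class}, Invent. Math. {\bf 213} (2018), 1327--1380.
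\bibitem{Pol} A. Polishchuk, {\it Algebraic geometry of Poisson brackets}, J. Math. Sci. {\bf 84} (1997), 1413--1444.
\bibitem{Pym} B. Pym, {\it Constructions and classifications of projective Poisson varieties}, Lett. Math. Phys. {\bf 108} (2018), 573--632.
\bibitem{Ros} M. Rosenlicht, {\it Some basic theorems on algebraic groups}, Amer. J. Math. {\bf 78} (1956), 401--443.
\end{thebibliography}

\end{document}
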